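\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tF}{\widetilde F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal step sizes for downwind Runge--Kutta methods]{Optimal step sizes for implicit strong stability preserving Runge--Kutta methods with downwinding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65L06, 65L20, 65M20, 60J10}
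\keywords{Strong stability preservation, implicit Runge--Kutta method, downwind operator, Erlang distribution, B-series}

\begin{abstract}
We determine how large the strong stability preserving coefficient $\cC$ of an implicit $s$-stage Runge--Kutta method can be when the method uses a downwind operator $\tF$ besides the upwind operator $F$. A consistent method of this kind satisfies
$$
u_{n+1}=u_n+\Delta t\,\big(F+W(F-\tF)\big)(u_n)+\cO(\Delta t^2),
$$
where the weight $W$ measures the added numerical viscosity. In 2011 Ketcheson found second order methods with arbitrarily large $\cC$. He asked whether there are diagonally implicit methods with this property, and whether there are such methods of higher order.

We answer both questions. Diagonally implicit methods of order at least two have $\cC\le 2s$. All methods of order at least two obey the sharp inequality
$$
(\cC-2s)(1+2\cC W)\le 4(s-1)\,\cC W^2 ,
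$$
whose case $W=0$ is the recently proved $2s$ conjecture. For every order $p\ge2$ there is a constant $K_p$ such that, if $s>K_p$ and $w\ge K_p/s$, the best coefficient among methods with $W\le w$ lies between $2(s-K_p)(1+w)$ and $2s(1+w)$. Implicit blocks of size two suffice for the lower bound.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite dimensional real vector space, let $\|\cdot\|$ be a convex functional on $V$, and let $u$ solve
\begin{equation}\label{eq:ode}
\dot u(t)=F(u(t)),\quad t>0,\qquad u(0)=u_0 .
\end{equation}
We think of $F$ as an upwind discretization of a hyperbolic conservation law, and of $\|\cdot\|$ as the maximum norm or the total variation. Reversing the bias of the stencil gives a second discretization $\tF$ of the same differential operator, which is stable backwards in time. Accordingly, we suppose that
\begin{equation}\label{eq:FE}
\|u+\tau F(u)\|\le\|u\|,\qquad \|u-\tau \tF(u)\|\le\|u\|,\qquad u\in V,\quad 0\le\tau\le\tau_0 .
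\end{equation}
For the advection equation the simplest example, with $\tau_0=\Delta x$, is
\begin{equation}\label{eq:example}
F(u)_i=-(u_i-u_{i-1})/\Delta x,\qquad \tF(u)_i=-(u_{i+1}-u_i)/\Delta x .
\end{equation}

A downwind Runge--Kutta method with $s$ stages computes $u_{n+1}=Y_{s+1}$ from
\begin{equation}\label{eq:method}
Y_i=u_n+\Delta t\sum_{j=1}^s\big(a^+_{ij}F(Y_j)-a^-_{ij}\tF(Y_j)\big),\qquad 1\le i\le s+1 .
\end{equation}
Its order is by definition the classical order of the \emph{underlying method}, obtained by putting $\tF=F$. Its strong stability preserving (SSP) coefficient $\cC$, recalled in Section \ref{sec:prel}, guarantees that $\|u_{n+1}\|\le\|u_n\|$ for steps up to $\cC\tau_0$. We call
\begin{equation}\label{eq:W}
W=\sum_{j=1}^s a^-_{s+1,j}
\end{equation}
the \emph{weight} of the method. As $\Delta t\to0$, a method of order at least one integrates the field $F+W(F-\tF)$. In the example \eqref{eq:example} this multiplies the numerical viscosity by $1+2W$. One therefore wants a large $\cC$ together with a small $W$.

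Much is known when $\tF$ is not used. A method with $\cC>0$ then has order at most six \cite{Kr}. The bound $\cC\le2s$ for order at least two was conjectured in \cite{FS,KMG} and proved for diagonally implicit methods in \cite{KN}. It has just been established in general by Yu, Zhu and Weng \cite{YZW}, who also found the optimum at order three; see also \cite{GGH}.

Downwinding goes back to Shu and Osher \cite{SO} and was developed in \cite{RS,Hig,HKK}, among other places. Higueras \cite{Hig} asked whether it allows $\cC=\infty$ beyond order one. Ketcheson \cite{Ket} proved that $\cC\le s$ for explicit downwind methods, and that $\cC\le2$ for downwind linear multistep methods of order at least two. He also discovered a fully implicit two-stage family of order two with
\begin{equation}\label{eq:ket}
\cC=r,\qquad W=\frac{r^2-4r+2}{2r},\qquad r>2+\sqrt2 ,
\end{equation}
and he pointed out the diffusive effect of $W$. (Our $\tF$ is his $-\tF$.) His paper ends with two existence questions. Are there downwind methods of order higher than two with large SSP coefficient? Are there diagonally implicit ones? He expected a positive answer to the first question, and to our knowledge order three is reached in the thesis \cite{Had}. We know of no result for general order, and of no upper bound for implicit downwind Runge--Kutta methods.

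One step of our argument uses a special case of a formula of Kov\'acs and Printems \cite[proof of Theorem 4.1]{KP}; see also \cite{CCP}. They wrote the backward Euler approximation of a Volterra equation as an average of the exact solution over an Erlang distributed time, and deduced its stability from Jensen's inequality. For the scalar test equation their formula reads
\begin{equation}\label{eq:erlang}
(1-z)^{-k}=\int_0^\infty e^{z\xi}\,\frac{e^{-\xi}\xi^{k-1}}{(k-1)!}\,\dd\xi .
\end{equation}
It can be read as an obstruction to accuracy. An implicit solve of length $a$ runs the exact flow for a random time of variance $a^2$. An explicit Euler factor $1\pm z/r$ acts like a variance $-1/r^2$, whatever its direction. In a method of order two these contributions must cancel.

A heuristic count shows what to expect. Take $s$ substeps, each with implicit part $1/s-1/r$ and explicit part $1/r$. Add $rW$ pairs of one upwind and one downwind factor, which leave the time unchanged. Cancellation requires $s(1/s-1/r)^2=(s+2rW)/r^2$, that is, $r=2s(1+W)$. To turn this count into a bound we represent every SSP method \eqref{eq:method} by means of a Markov chain with signed moves. Without signs this is essentially the correspondence with phase-type distributions of \cite{YZW}, and our martingale expansion of the variance follows Aldous and Shepp \cite{AS}. With signs the chain has loops that lower the variance, and a new argument is needed to control them.

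The outcome can be stated as follows. Let $\cC_{s,p}(w)$ be the supremum of $\cC$ over all $s$-stage methods of order at least $p$ with $W\le w$. Theorem \ref{thm:sharp} identifies $\cC_{s,2}(w)$ as the positive root $r$ of
$$
(r-2s)(1+2rw)=4(s-1)rw^2 .
$$
Theorem \ref{thm:main} shows that for every $p\ge2$
$$
2(s-K_p)(1+w)\le \cC_{s,p}(w)\le 2s+2(s-1)w,\qquad s>K_p,\quad w\ge K_p/s .
$$
Thus a prescribed order costs only a bounded number of stages. At $w=0$ the upper bound returns the $2s$ theorem of \cite{YZW}.

Section \ref{sec:prel} contains the definitions and the averaging representation. In Section \ref{sec:dirk} we show that diagonally implicit methods satisfy $\cC\le2s$, so that Ketcheson's second question has a negative answer. Section \ref{sec:full} gives the sharp bound for arbitrary methods, and with it a negative answer to the question of Higueras. Its main tool is the potential of Lemma \ref{lem:pot}. In Section \ref{sec:high} we answer Ketcheson's first question positively for every order, first with $p$ stages and then with nearly optimal weight. His third question, on the efficient solution of the stage equations, is not treated here.

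\section{Notations and preliminaries}\label{sec:prel}

We write $x_+=\max(x,0)$ and denote by $\mathbf 1$ the vector of ones. Inequalities between matrices are meant entrywise. The coefficients in \eqref{eq:method} form two $(s+1)\times(s+1)$ matrices $A^\pm$ whose last columns are zero. A \emph{method} is any such pair, consistent or not. The underlying method has abscissae $c_i=\sum_j(a^+_{ij}-a^-_{ij})$ and stability function $R$. Stages can always be added by appending unused equations $Y_i=u_n$.

\subsection{Main assumption}
Let $r>0$ and $\delta=\Delta t/r$. Consider a system
\begin{equation}\label{eq:SO}
Y_i=v_iu_n+\sum_{j=1}^s p^+_{ij}\big(Y_j+\delta F(Y_j)\big)+\sum_{j=1}^s p^-_{ij}\big(Y_j-\delta\tF(Y_j)\big),\quad 1\le i\le s+1 .
\end{equation}
Complete $P^\pm=(p_{ij}^\pm)$ by a zero column and put $M=P^++P^-$. We call the system \emph{proper} if $v\ge0$, $P^\pm\ge0$, $v+M\mathbf 1=\mathbf 1$, and $I-M$ is invertible. Given the other conditions, the last one says that $M$ has spectral radius less than one. Equivalently, from every index one can reach an index $k$ with $v_k>0$ along positive entries of $M$.

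A proper system is equivalent to \eqref{eq:method} with
\begin{equation}\label{eq:AP}
rA^\pm=(I-M)^{-1}P^\pm,\qquad\text{and then}\qquad P^\pm=r(I+rA^++rA^-)^{-1}A^\pm .
\end{equation}
We say that $r$ is \emph{admissible} for a method if the method arises in this way. The SSP coefficient $\cC$ is the supremum of the admissible $r$, or zero if there is none; see \cite{Hig,Ket,HKK}. If $r$ is admissible and $\Delta t\le r\tau_0$, then \eqref{eq:FE} and convexity give $\|Y_i\|\le v_i\|u_n\|+\sum_jM_{ij}\|Y_j\|$ for any solution of \eqref{eq:SO}. Since $(I-M)^{-1}\ge0$ and $(I-M)^{-1}v=\mathbf 1$, it follows that $\|Y_i\|\le\|u_n\|$ for all $i$.

All our upper bounds are proved under the following hypothesis.

\begin{hypothesis}\label{hyp:main}
The method \eqref{eq:method} has order at least two, and $r>0$ is admissible for it.
\end{hypothesis}

It is convenient to move the terms with $j=i$ in \eqref{eq:SO} to the left and to divide by $1-M_{ii}>0$. This gives
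\begin{multline}\label{eq:red}
Y_i-\delta\big(\alpha_i^+F(Y_i)-\alpha_i^-\tF(Y_i)\big)\\
=q_{i0}u_n+\sum_{j\ne i}q^+_{ij}\big(Y_j+\delta F(Y_j)\big)+\sum_{j\ne i}q^-_{ij}\big(Y_j-\delta\tF(Y_j)\big).
\end{multline}
Here all coefficients are nonnegative, the $q$'s add up to one in each row, and $\alpha^\pm_{s+1}=0$. The step is reversed by adding $(\alpha_i^++\alpha_i^-)Y_i$ to both sides and normalizing. We set $\alpha_i=\alpha_i^+-\alpha_i^-$.

\subsection{Operations on methods}
The \emph{composition} of two methods applies one to the output of the other, with the same $\Delta t$. A \emph{convex combination} applies both to $u_n$ and averages the outputs.

\begin{lemma}\label{lem:ops}
If $r$ is admissible for two methods, then it is admissible for their composition and for their convex combinations. In both cases the numbers of stages add, and the new coefficient matrices are block lower triangular with the old stage matrices on the diagonal. The weights add under composition and are averaged under convex combination.
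\end{lemma}

\begin{proof}
For the composition, substitute the last row of the first system \eqref{eq:SO} for $u_n$ in the second. For a convex combination, keep all stage equations and average the two last rows. The resulting coefficients are nonnegative and add up to one in each row, and $u_n$ can still be reached from every row. The other statements are read off from \eqref{eq:method}.
\end{proof}

\subsection{The averaging representation}
We read the right-hand side of \eqref{eq:red} as the transition rule of a Markov chain on $\{0,1,\dots,s+1\}$, started at $X_0=s+1$. From $i\ne0$ the chain moves to the stage $j$ with sign $\pm1$ with probability $q^\pm_{ij}$. It moves to $0$ with probability $q_{i0}$; this move has sign $+1$ and ends the walk.

Let $X_1,\dots,X_N$ be the successive stages visited, so that $X_{N+1}=0$. Let $\sigma_k$ be the sign of the move into $X_k$, and let $N^-$ be the number of negative signs. Since $0$ can be reached from every state, $N$ has exponentially decaying tails. Let $\xi_0,\xi_1,\dots$ be independent standard exponential variables, independent of the chain, and put
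$$
T=\sum_{k=1}^N\alpha_{X_k}\xi_k .
$$
We also attach a height to each state and a defect to each move:
\begin{equation}\label{eq:heights}
\begin{gathered}
g_0=0,\qquad g_i=rc_i+1\quad(1\le i\le s+1),\\
\ep_k=g_{X_k}-g_{X_{k+1}}-\sigma_{k+1}\quad(0\le k\le N).
\end{gathered}
\end{equation}
Finally, $\mathcal F_k$ is the $\sigma$-algebra generated by the first $k$ moves and by $\xi_0,\dots,\xi_{k-1}$.

\begin{proposition}\label{prop:rep}
Under Assumption \ref{hyp:main} we have, for small $|z|$,
\begin{equation}\label{eq:rep}
R(rz)=\E\Big[e^{zT}\prod_{k=1}^N(1+\sigma_kz)\Big].
\end{equation}
Moreover $\E(\ep_k\mid\mathcal F_k)=\alpha_{X_k}$ on $\{k\le N\}$, and with $\nu_0=\mathbb P(\sigma_1=-1)$,
\begin{align}
\E g_{X_1}&=r+2\nu_0,\label{eq:start}\\
\E N^-+\E\sum_{k=1}^N\alpha^-_{X_k}&=rW,\label{eq:weight}\\
\E N-2\,\E N^-+\E\sum_{k=1}^N\alpha_{X_k}&=r,\label{eq:first}\\
\E\sum_{k=0}^N\ep_k^2&=\E N.\label{eq:second}
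\end{align}
\end{proposition}

\begin{proof}
We apply \eqref{eq:red} with $\delta=1$ to three scalar problems.

First let $F(u)=\tF(u)=zu$ and $u_n=1$. Then $Y_{s+1}=R(rz)$ and
$$
(1-\alpha_iz)Y_i=q_{i0}+\sum_{j\ne i}\big(q^+_{ij}(1+z)+q^-_{ij}(1-z)\big)Y_j .
$$
For small $|z|$ the Neumann series of this system converges absolutely. Written as a sum over walks, it gives
$$
R(rz)=\E\prod_{k=1}^N\frac{1+\sigma_kz}{1-\alpha_{X_k}z}.
$$
Applying the case $k=1$ of \eqref{eq:erlang} to each denominator, we obtain \eqref{eq:rep}.

Next let $F=\tF=1$ and $u_n=0$. Then $Y_i=rc_i$, so
$$
rc_i=\alpha_i+\sum_{j\ne i}\big(q^+_{ij}(rc_j+1)+q^-_{ij}(rc_j-1)\big).
$$
This is the formula for $\E(\ep_k\mid\mathcal F_k)$. Its case $k=0$ is \eqref{eq:start}, because $g_{s+1}=r+1$ and $\alpha_{s+1}=0$.

Lastly let $F=0$, $\tF=-1$ and $u_n=0$. Then $Y_{s+1}=rW$ and
$$
Y_i=\alpha_i^-+\sum_{j\ne i}\big(q^+_{ij}Y_j+q^-_{ij}(Y_j+1)\big).
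$$
Iterating this relation gives \eqref{eq:weight}.

It remains to use the order conditions. Put $\Theta=T+\sum_{k=1}^N\sigma_k$. The integrand in \eqref{eq:rep} has the expansion $1+\Theta z+\frac12(\Theta^2-N)z^2+\cdots$. It may be integrated term by term, since $\E[e^{|zT|}(1+|z|)^N]<\infty$ for small $|z|$. Comparison with $e^{rz}$ yields
$$
\E\Theta=r,\qquad \E(\Theta-r)^2=\E N .
$$
The first equality is \eqref{eq:first}. By telescoping, $\sum_{k=0}^N\ep_k=r-\sum_{k=1}^N\sigma_k$, and hence
$$
\Theta-r=\sum_{k=0}^N(\alpha_{X_k}\xi_k-\ep_k).
$$
The summands are martingale differences. Given $\mathcal F_k$, the variables $\xi_k$ and $\ep_k$ are independent, so the $k$th summand has conditional variance
$$
\alpha_{X_k}^2+\mathrm{Var}(\ep_k\mid\mathcal F_k)=\E(\ep_k^2\mid\mathcal F_k).
$$
Summing over $k$ proves \eqref{eq:second}.
\end{proof}

\section{Diagonally implicit methods}\label{sec:dirk}

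A method is diagonally implicit if $A^+$ and $A^-$ are lower triangular. Our argument covers the larger class in which $\tF$ never couples different stages of one implicit system.

\begin{hypothesis}\label{hyp:block}
The matrices $A^+$ and $A^-$ are block lower triangular with respect to the same partition, in which $s+1$ forms a block by itself. Every diagonal block of $A^-$ of size at least two vanishes.
\end{hypothesis}

\begin{theorem}\label{thm:dirk}
If Assumptions \ref{hyp:main} and \ref{hyp:block} hold, then $r\le2s$. In particular, the largest SSP coefficient of an $s$-stage diagonally implicit downwind method of order at least two is $2s$.
\end{theorem}

\begin{proof}
By \eqref{eq:AP}, the matrices $P^\pm$ are block lower triangular, and the diagonal blocks of $P^-$ of size at least two vanish. The chain never moves from a stage to itself. Hence every cycle of moves stays in one block of size at least two, and all its signs are $+1$.

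Decompose the walk from $X_1$ to $0$ into cycles and a path without repeated states. For a move in a cycle, with height drop $\Delta$, the defect satisfies $\ep^2-1=\Delta^2-2\Delta$. The drops add up to zero around a cycle, so each cycle contributes a nonnegative amount to $\sum(\ep_k^2-1)$. The path has $\ell\le s$ moves, and its defects add up to at least $g_{X_1}-\ell$. Using $\ep^2-1\ge2\ep-2$ on the path, we find
$$
\sum_{k=1}^N(\ep_k^2-1)\ge 2g_{X_1}-4\ell\ge 2g_{X_1}-4s .
$$
The left side has nonpositive expectation by \eqref{eq:second}, and $\E g_{X_1}\ge r$ by \eqref{eq:start}. Thus $r\le2s$. The value $2s$ is attained by $s$ implicit midpoint steps of length $\Delta t/s$.
\end{proof}

\begin{remark}
The theorem puts no restriction on $W$. To exceed $2s$, a method must solve for at least two stages simultaneously, with $\tF$ inside that system. Methods without downwinding satisfy Assumption \ref{hyp:block} with all stages in one block, so the second order bounds of \cite{KN,YZW} are special cases.
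\end{remark}

\section{Fully implicit methods}\label{sec:full}

Cycles with negative signs can contribute negatively to $\sum(\ep_k^2-1)$. For instance, if two stages have heights that differ by one, then the chain can go back and forth between them with zero defect. We replace the decomposition into cycles by a potential that accounts for each move separately.

\subsection{Deterministic estimates: a potential for the heights}
Let $g_1\le\dots\le g_s$ be real numbers and let $g_0=0$. Define the gaps and their excesses by
$$
\gamma_i=(g_i)_+-(g_{i-1})_+\ge0,\qquad t_i=\gamma_i-1,\qquad 1\le i\le s,
$$
and put $x=\min\{1,(t_1)_+,\dots,(t_s)_+\}$. The crowding of the heights above $g_i$ is measured by
$$
L_s=0,\qquad L_{i-1}=(L_i-t_i)_+,\qquad i=s,\dots,1 .
$$
By induction,
\begin{equation}\label{eq:L}
0\le L_i\le s-i,\qquad L_i\ge (j-i)-(\gamma_{i+1}+\dots+\gamma_j)\quad\text{for }j>i .
\end{equation}
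If $t_i\ge0$ we set $m_i=(1-L_i)_+$ and $\psi_i=t_i(t_i+m_i)$. If $t_i<0$ we set $m_i=\psi_i=0$. The potential is
$$
\Psi_0=0,\qquad \Psi_i=\psi_1+\dots+\psi_i .
$$
Clearly $0\le m_i\le1$ and $0\le\psi_i\le\gamma_i^2$. Moreover,
\begin{equation}\label{eq:xpos}
\text{if $x>0$, then $t_i\ge x$, $L_i=0$ and $m_i=1$ for all $i$.}
\end{equation}

\begin{lemma}\label{lem:pot}
Let $1\le i\le s$, $0\le j\le s$, $j\ne i$ and $\sigma=\pm1$. Then $\ep=g_i-g_j-\sigma$ satisfies
\begin{equation}\label{eq:pot}
\ep^2+m_i\ep\ge\Psi_i-\Psi_j+2x^2\,1_{\{\sigma=-1\}} .
\end{equation}
\end{lemma}

\begin{proof}
If $g_i\le0$, then $m_i=\Psi_i=x=0$ and the claim is clear. So let $g_i>0$.

\emph{Case $j<i$.} The drop $\Delta=g_i-g_j$ is at least $\gamma_{j+1}+\dots+\gamma_i$. If $\sigma=-1$, then
$$
\ep^2+m_i\ep\ge\Delta^2+1+m_i .
$$
Here $\Delta^2\ge\Psi_i-\Psi_j$, and $1+m_i\ge2x^2$ by \eqref{eq:xpos}.

Now let $\sigma=1$. If $t_k<0$ for all $k$ with $j<k\le i$, then $m_i=0$ and $\Psi_i=\Psi_j$, and we are done. Otherwise let $k$ be the largest index in this range with $t_k\ge0$. Write $\ep=t_k+\rho$, where $\rho=\Delta-\gamma_k$ is at least the sum of the other gaps in the range. Then
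$$
\ep^2+m_i\ep\ge t_k^2+t_k(2\rho+m_i)+\rho^2,\qquad \rho^2\ge\Psi_i-\Psi_j-\psi_k .
$$
It remains to see that $2\rho+m_i\ge m_k$. This is trivial for $k=i$. For $k<i$ we have $L_k\ge1-\gamma_{k+1}$ by \eqref{eq:L}, whence $m_k\le\gamma_{k+1}\le\rho$.

\emph{Case $j>i$.} Put $U=g_j-g_i=\gamma_{i+1}+\dots+\gamma_j$, and note that $\Psi_i-\Psi_j\le0$. If $\sigma=1$, then $\ep\le-1$ and the left side of \eqref{eq:pot} is nonnegative. If $\sigma=-1$, the left side equals $(U-1)(U-1-m_i)$, and there are three possibilities.

If $U\le1$, then this product is nonnegative and $x=0$.

If $U>1$ and $j\ge i+2$, then $L_i\ge2-U$ by \eqref{eq:L}. Hence $m_i\le U-1$ and the product is nonnegative. When $x>0$ we also have $U\ge2+2x$, so the product is at least $(1+2x)2x\ge2x^2$.

If $U>1$ and $j=i+1$, then $U-1=t_j>0$ and
$$
\ep^2+m_i\ep-(\Psi_i-\Psi_j)=t_j(2t_j+m_j-m_i).
$$
From $L_i\ge L_j-t_j$ we get $m_i\le m_j+t_j$, so this expression is nonnegative. When $x>0$ it equals $2t_j^2\ge2x^2$.
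\end{proof}

The potential lies above a family of affine functions of the height.

\begin{lemma}\label{lem:affine}
Let $y\ge1$. Put $\kappa=sy^2$ if $x=1$, and $\kappa=(s-1)y^2+2yx-x^2$ if $x<1$. Then
$$
\Psi_i\ge(2y+1)(g_i-s)-\kappa,\qquad 0\le i\le s .
$$
\end{lemma}

\begin{proof}
Let $\hat t_k=(t_k-L_k)_+$, so that $t_k=\hat t_k+L_k-L_{k-1}$. Summation and \eqref{eq:L} give
$$
g_i\le i+\sum_{k\le i}t_k=i+L_i-L_0+\sum_{k\le i}\hat t_k\le s+\sum_{k\le i}\hat t_k .
$$
If $\hat t_k>0$, then $t_k\ge\hat t_k$ and $t_k+m_k\ge\hat t_k+1$. Hence $\psi_k\ge\hat t_k(\hat t_k+1)$ for every $k$, and
$$
\Psi_i-(2y+1)(g_i-s)\ge\sum_{k\le i}(\hat t_k^{\,2}-2y\hat t_k)\ge-\sum_{k=1}^s(2y\hat t_k-\hat t_k^{\,2})_+ .
$$
Each term of the last sum is at most $y^2$. If $x<1$, choose $k$ with $(t_k)_+=x$. Then $\hat t_k=x$, as is obvious for $x=0$ and follows from \eqref{eq:xpos} for $x>0$. The corresponding term equals $2yx-x^2$.
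\end{proof}

\subsection{The sharp bound}
For $w\ge0$, the polynomial
$$
r\mapsto(r-2s)(1+2rw)-4(s-1)rw^2
$$
has degree at most two and a positive leading coefficient. It is negative at $0$ and nonpositive at $2s$. So it has a unique positive root $r_s(w)\ge2s$, and a number $r>0$ satisfies $r\le r_s(w)$ exactly when
\begin{equation}\label{eq:root}
r-2s\le\frac{4(s-1)rw^2}{1+2rw}=2(s-1)w-\frac{2(s-1)w}{1+2rw}.
\end{equation}
It follows that $r_s$ is nondecreasing and that
\begin{equation}\label{eq:rootbounds}
2s+2(s-1)w-\tfrac12<r_s(w)\le2s+2(s-1)w .
\end{equation}
With $\mu=1+2rw$, multiplying \eqref{eq:root} by $r$ and adding $s^2$ gives the equivalent form
\begin{equation}\label{eq:rootmu}
(r-s)^2\le(s-1+\mu)(s-1+\mu^{-1}).
\end{equation}

\begin{theorem}\label{thm:sharp}
Under Assumption \ref{hyp:main} we have $r\le r_s(W)$. Moreover, $\cC_{s,2}(w)=r_s(w)$ for all $s\ge1$ and $w\ge0$, and the supremum is attained.
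\end{theorem}

\begin{proof}
We may assume that $r>2s$. Put $\nu=rW$ and $\mu=1+2\nu$, and number the stages so that the heights \eqref{eq:heights} are nondecreasing. Apply Lemma \ref{lem:pot} to the moves out of $X_1,\dots,X_N$, add the inequalities and take expectations. By Proposition \ref{prop:rep},
$$
\E N+\E\sum_{k=1}^Nm_{X_k}\alpha_{X_k}\ge\E\sum_{k=1}^N(\ep_k^2+m_{X_k}\ep_k)\ge\E\Psi_{X_1}+2x^2(\E N^--\nu_0).
$$
Eliminating $\E N$ by means of \eqref{eq:first}, we obtain
$$
r+2(1-x^2)\E N^--\E\sum_{k=1}^N(1-m_{X_k})\alpha_{X_k}\ge\E\Psi_{X_1}-2x^2\nu_0 .
$$
By \eqref{eq:xpos} we have $-(1-m_i)\alpha_i\le(1-m_i)\alpha_i^-\le2(1-x^2)\alpha_i^-$. We now use \eqref{eq:weight} on the left, and Lemma \ref{lem:affine} with \eqref{eq:start} on the right. Since $2y+1\ge x^2$, the terms with $\nu_0$ can be dropped. Thus for every $y\ge1$,
\begin{equation}\label{eq:master}
r+2(1-x^2)\nu\ge(2y+1)(r-s)-\kappa .
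\end{equation}
If $x=1$, the choice $y=1$ gives $r\le2s$, which we have excluded. So $x<1$, and \eqref{eq:master} becomes
$$
s-1+\mu\ge2y(r-s)-(s-1)y^2-2yx+\mu x^2\ge2y(r-s)-(s-1+\mu^{-1})y^2 .
$$
The number $y=(r-s)/(s-1+\mu^{-1})$ exceeds one, and inserting it gives \eqref{eq:rootmu} with $w=W$. Hence $r\le r_s(W)$. By monotonicity, $\cC_{s,2}(w)\le r_s(w)$.

For $s=1$ the midpoint rule attains $r_1(w)=2$. For $s\ge2$ put
$$
r=r_s(w),\quad \nu=rw,\quad \mu=1+2\nu,\quad y=\frac{r-s}{s-1+\mu^{-1}},\quad x=\frac y\mu ,
$$
and consider the method
\begin{equation}\label{eq:opt}
\begin{aligned}
Y_1-x\delta F(Y_1)&=\frac1{1+\nu}\,u_n+\frac{\nu}{1+\nu}\big(Y_2-\delta\tF(Y_2)\big),\\
Y_2-x\delta F(Y_2)&=Y_1+\delta F(Y_1),\\
Y_i-y\delta F(Y_i)&=Y_{i-1}+\delta F(Y_{i-1}),\qquad 3\le i\le s,\\
u_{n+1}&=Y_s+\delta F(Y_s).
\end{aligned}
\end{equation}
It has the form \eqref{eq:red} and $u_n$ can be reached from every row, so $r$ is admissible. For $F=0$, $\tF=-1$, $u_n=0$ and $\delta=1$, all stages equal $\nu$. Hence the weight is $\nu/r=w$. The stability function is given by
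$$
R(rz)=\frac{(1+z)^s}{\big((1+\nu)(1-xz)^2-\nu(1-z^2)\big)(1-yz)^{s-2}} .
$$
Since $2(1+\nu)=1+\mu$ and $y=\mu x$, we find
$$
\log R(rz)=\big(s+(s-1)y+x\big)z+\tfrac12\big((s-1)y^2+\mu x^2-s-2\nu\big)z^2+\cO(z^3).
$$
The coefficient of $z$ is $r$. The coefficient of $z^2$ vanishes, because equality holds in \eqref{eq:rootmu}. Up to order two, the order conditions involve only the stability function. Hence \eqref{eq:opt} has order two.
\end{proof}

\begin{remark}
Every method has a finite weight. Therefore every downwind Runge--Kutta method of order at least two has a finite SSP coefficient. This answers the question of \cite{Hig}, as recorded in \cite{Ket}.
\end{remark}

\begin{remark}
Ketcheson's family \eqref{eq:ket} is close to optimal for $s=2$. At $r=8$ its weight is $2.125$, and the least possible weight is $1+\frac34\sqrt2\approx2.061$. The difference is larger with more stages. As $W\to\infty$, taking $s/2$ substeps of his method gives $\cC\sim sW$, whereas \eqref{eq:opt} gives $\cC\sim2(s-1)W$ with a single block of size two.
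\end{remark}

\section{Methods of arbitrary order}\label{sec:high}

\subsection{Large coefficients with $p$ stages}
If the weight is ignored, collocation at clustered nodes suffices.

\begin{proposition}\label{prop:colloc}
For every $p\ge1$ and $r>0$ there is a $p$-stage downwind method of order at least $p$ for which $r$ is admissible.
\end{proposition}

\begin{proof}
Let $0<\eta\le1$, let $c_i=1-\eta(p-i)/p$ for $1\le i\le p$, and let $c_{p+1}=1$. Let $l_j$ be the Lagrange polynomials of $c_1,\dots,c_p$. The collocation method $a_{ij}=\int_0^{c_i}l_j$ has order at least $p$ \cite[Section II.1]{HLW}. On $[1-\eta,1]$ we have $|l_j|\le\Lambda$, with $\Lambda$ independent of $\eta$. So the column means $\bar a_j=\frac1p\sum_{k\le p}a_{kj}$ satisfy $|a_{ij}-\bar a_j|\le\eta\Lambda$ for all $i\le p+1$.

Choose $\eta\le1/(2rp\Lambda)$, and then $\theta>0$ with $\theta(1+rp\max_j|\bar a_j|)\le\frac12$. Define
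$$
v_i=\theta,\qquad p^\pm_{ij}=\frac{1-\theta}{2p}\pm\frac r2\big(a_{ij}-(1-\theta)\bar a_j\big).
$$
Our choices give $r|a_{ij}-(1-\theta)\bar a_j|\le(1-\theta)/p$, so the system \eqref{eq:SO} is proper. If $A$ denotes $(a_{ij})$ completed by a zero column, then $P^+-P^-=r(I-M)A$. By \eqref{eq:AP}, the underlying method is the collocation method.
\end{proof}

For large $r$, this construction needs $\theta$ of size $r^{-p}$ and has a weight of size $r^{p-1}$. Theorem \ref{thm:sharp} only forces a weight of about $r/(2s)$. The rest of the section closes this gap.

\subsection{Correctors of prescribed B-series}
Let $\cV_k$ be the space of formal linear combinations of the elementary differentials of $F$ of order $k$. Thus $\cV_1$ is spanned by $F$ and $\cV_2$ by $F'F$. For $\varphi\in\cV_i$ and $\chi\in\cV_j$, the directional derivative $\varphi'\chi$ lies in $\cV_{i+j}$. Let $\cG_p$ be the affine space of truncated B-series
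$$
\Phi=\id+\Phi_1+\dots+\Phi_p,\qquad\Phi_k\in\cV_k,
$$
which stand for the maps $u\mapsto u+\sum_k\Delta t^k\Phi_k(u)$. We fix a norm $|\cdot|$ on $\cV_1\oplus\dots\oplus\cV_p$.

We use the following classical facts \cite[Section III.1]{HLW}. Composition, computed by Taylor expansion, makes $\cG_p$ a group whose product and inverse are polynomial in the coefficients. The exact flow over the time $t\Delta t$ has a series $\cE_t\in\cG_p$. Every Runge--Kutta method has a series, and it has order at least $p$ exactly when this series is $\cE_1$. By the series of a downwind method we mean that of the underlying method. The \emph{dilation} by $\ell>0$ replaces $\Phi_k$ with $\ell^k\Phi_k$. It respects compositions and convex combinations.

\begin{lemma}\label{lem:span}
For $k\ge3$, the space $\cV_k$ is spanned by the elements $\varphi'\chi$ with $\varphi\in\cV_i$, $\chi\in\cV_j$, $i+j=k$ and $i\ne j$.
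\end{lemma}

\begin{proof}
Without the restriction $i\ne j$ this is well known for all $k\ge2$; see \cite{CL}. Indeed, $F^{(m)}(\chi_1,\dots,\chi_m)$ differs from $(F^{(m-1)}(\chi_2,\dots,\chi_m))'\chi_1$ by elementary differentials that begin with $F^{(m-1)}$, and there are none if $m=1$. Induction on $m$ gives the assertion.

If $i=j\ge2$, we may therefore suppose that $\varphi=\varphi_1'\varphi_2$. The symmetry of $\varphi_1''$ gives
$$
(\varphi_1'\varphi_2)'\chi=(\varphi_1'\chi)'\varphi_2+\varphi_1'(\varphi_2'\chi-\chi'\varphi_2).
$$
Both terms on the right have the required form, since $\varphi_1$ and $\varphi_2$ have order less than $k/2$.
\end{proof}

We build our methods from two elementary ones.

The first is the backward Euler step of length $a\Delta t$, $a\in\R$, taken with $F$ if $a\ge0$ and with $\tF$ if $a<0$. For $a<0$ both its stage and its output are given by
$$
Y_1=\frac1{1+|a|r}\,u_n+\frac{|a|r}{1+|a|r}\big(Y_1-\delta\tF(Y_1)\big),
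$$
and the case $a\ge0$ is analogous. So every $r$ is admissible, and the weight is $(-a)_+$. We denote the series by $B_a=\id+aF+a^2F'F+\cdots$.

The second is the loop behind Ketcheson's family. For $d\ge0$ and $\nu=dr^2$ it is
\begin{equation}\label{eq:loop}
u_{n+1}=Y_1=\frac1{1+\nu}\,u_n+\frac\nu{1+\nu}\big(Y_2-\delta\tF(Y_2)\big),\qquad Y_2=Y_1+\delta F(Y_1).
\end{equation}
Here $r$ is admissible. Since $Y_1=u_n+dr\Delta t\,(F(Y_1)-\tF(Y_2))$, the weight is $dr$. Put $\eta=1/r$ and $\tF=F$, and expand $F(Y_2)$ about $Y_1$. This shows that the series of \eqref{eq:loop} is the group inverse
$$
D_{d,\eta}=\Big(\id+d\sum_{k\ge1}\frac{\eta^{k-1}}{k!}F^{(k)}(F,\dots,F)\Big)^{-1}.
$$
It is polynomial in $(d,\eta)$, so it also makes sense for $\eta=0$. For $0\le d,\eta\le1$,
\begin{equation}\label{eq:D}
D_{d,\eta}=\id-d\,F'F+\cO(d\eta+d^2).
\end{equation}
The limit $D_{d,0}$ is an implicit step with a negative second derivative term, of the kind used in \cite{GGHS}.

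Let $\cS_k$ be the smallest subset of $\cG_k$ that contains all $B_a$ and $D_{d,0}$ and is closed under compositions and convex combinations. It is invariant under dilations, because these send $B_a$ to $B_{\ell a}$ and $D_{d,0}$ to $D_{\ell^2d,0}$. Truncation maps $\cS_k$ onto $\cS_{k-1}$.

\begin{lemma}\label{lem:all}
For every $k\ge2$ we have $\cS_k=\cG_k$.
\end{lemma}

\begin{proof}
In $\cG_2$ we have $D_{d,0}\circ B_a=\id+aF+(a^2-d)F'F$. These points fill the region below a parabola, whose convex hull is the whole plane.

Let $k\ge3$, and suppose that $\cS_{k-1}=\cG_{k-1}$ but $\cS_k\ne\cG_k$. A proper convex subset of a finite dimensional space lies in a closed half-space. So there are linear functionals $\lambda_j$ on $\cV_j$, not all zero, such that $\sum_{j\le k}\lambda_j(\Phi_j)$ is bounded below on $\cS_k$. The induction hypothesis forces $\lambda_k\ne0$. Dilating by $\ell\to\infty$, we find
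\begin{equation}\label{eq:lambda}
\lambda_k(\Phi_k)\ge0\qquad\text{for all }\Phi\in\overline{\cS_k}.
\end{equation}
The closure $\overline{\cS_k}$ is again closed under composition.

Let $\varphi\in\cV_i$ and $\chi\in\cV_j$, with $i+j=k$ and $1\le i<j$, and let $t\in\R$. By the induction hypothesis there are $\varphi_*,\chi_*\in\cV_k$, with $\varphi_*$ independent of $t$, such that
$$
\id+\varphi+\varphi_*\in\cS_k,\qquad \id+t\chi+\chi_*\in\cS_k .
$$
Dilate the second element by $n^{-1/j}$ and compose $n$ copies of the result. Since $2j>k$, no cross terms survive the truncation, and we obtain $\id+t\chi+n^{1-k/j}\chi_*$. Letting $n\to\infty$ gives $\id+t\chi\in\overline{\cS_k}$.

Now compose $\id+t\chi$ with $\id+\varphi+\varphi_*$ in both orders. The parts of order $k$ are $\varphi_*+t\varphi'\chi$ and $\varphi_*+t\chi'\varphi$. As $t$ is arbitrary, \eqref{eq:lambda} implies $\lambda_k(\varphi'\chi)=\lambda_k(\chi'\varphi)=0$. By Lemma \ref{lem:span} we get $\lambda_k=0$, a contradiction.
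\end{proof}

\begin{proposition}\label{prop:corr}
For every $p\ge2$ there are $s_0$, $r_0$ and $C_0$ with the following property. If $r\ge r_0$ and $\Phi\in\cG_p$ satisfies $|\Phi-\cE_1|\le1$, then $\Phi$ is the series of an $s_0$-stage method for which $r$ is admissible. This method has weight at most $C_0r$ and diagonal blocks of size at most two.
\end{proposition}

\begin{proof}
Choose a simplex in $\cG_p$ whose interior contains the closed unit ball about $\cE_1$. By Lemma \ref{lem:all}, each vertex is obtained from finitely many $B_a$ and $D_{d,0}$ by compositions and convex combinations. Fix one such expression for each vertex, and replace every $D_{d,0}$ in it by $D_{d,1/r}$.

By Lemma \ref{lem:ops}, the new expressions are the series of methods for which $r$ is admissible. These methods have a fixed number of stages and blocks of size at most two, and their weights are at most $C_0r$ for $r\ge1$. As $r\to\infty$, their series converge to the original vertices. So for large $r$ they still span a simplex that contains the ball, and a suitable convex combination of them has the series $\Phi$.
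\end{proof}

\subsection{The optimal coefficient at order $p$}
A corrector has weight of size $r$, which is too large by a factor of about $s$. We will therefore average it, with a small share, into a method that is already nearly of order $p$. That method removes the variance of its implicit solves by a few loops \eqref{eq:loop}, placed at the nodes of a positive quadrature rule.

\begin{lemma}\label{lem:base}
For every $p\ge2$ there are $n_0$ and $C_1>0$ with the following property. If $n\ge n_0$ and $r\ge2n$, then there is a method with at most $n+2(p-1)$ stages and diagonal blocks of size at most two for which $r$ is admissible. Its weight $W$ and its series $\Phi\in\cG_p$ satisfy
$$
W=\frac r{2n}-1,\qquad|\Phi-\cE_1|\le C_1n^{-2}.
$$
\end{lemma}

\begin{proof}
All implied constants depend only on $p$. Put $\beta=\frac1{2n}-\frac1r\in[0,\frac1{2n})$. The one-stage method
$$
Y=u+\Big(\frac1n-\frac1r\Big)\Delta t\,F(Y),\qquad u\mapsto Y+\delta F(Y),
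$$
has weight zero, and $r$ is admissible for it. Its series is
$$
H=\id+\frac1nF+\frac1n\Big(\frac1n-\frac1r\Big)F'F+\cO(n^{-3})=\cE_{1/n}+\frac\beta nF'F+\cO(n^{-3}).
$$
By Carath\'eodory's theorem there are $\omega_1,\dots,\omega_n\ge0$, at most $p-1$ of them nonzero, such that
\begin{equation}\label{eq:quad}
\sum_{k=1}^n\Big(\frac1n-\omega_k\Big)\pi\Big(\frac kn\Big)=0\quad\text{for all polynomials $\pi$ of degree at most $p-2$.}
\end{equation}
In particular $\sum_k\omega_k=1$. Take $n$ steps of the one-stage method. After the $k$th step, insert the loop \eqref{eq:loop} with $d=\beta\omega_k$ whenever $\omega_k>0$. By Lemma \ref{lem:ops}, the resulting method has the stated structure and weight $\beta r=\frac r{2n}-1$.

By \eqref{eq:D}, the $k$th step together with its loop has the series $(\id+e_k)\circ\cE_{1/n}$, where
$$
e_k=\beta\Big(\frac1n-\omega_k\Big)F'F+\cO(n^{-3}+\omega_kn^{-2}),\qquad\sum_k|e_k|=\cO(n^{-1}).
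$$
Moving the exact flows to the right gives
$$
\Phi=Z_n\circ\dots\circ Z_1\circ\cE_1,\qquad Z_k=\cE_{1-k/n}\circ(\id+e_k)\circ\cE_{k/n-1}.
$$
Uniformly for $0\le t\le1$ we have
$$
\cE_t\circ(\id+e)\circ\cE_{-t}=\id+\Gamma(t)e+\cO(|e|^2),
$$
with bounded linear maps $\Gamma(t)$. The part of order $j$ of $\Gamma(t)(F'F)$ is a fixed multiple of $t^{j-2}$, so $\Gamma(t)(F'F)$ is a polynomial of degree at most $p-2$.

Since the group law is polynomial, $(\id+e)\circ(\id+\bar e)=\id+e+\bar e+\cO(|e||\bar e|)$ for $|e|,|\bar e|\le1$. For large $n$, induction on the number of factors now yields
\begin{align*}
Z_n\circ\dots\circ Z_1&=\id+\sum_k\Gamma\Big(1-\frac kn\Big)e_k+\cO\Big(\Big(\sum_k|e_k|\Big)^2\Big)\\
&=\id+\beta\sum_k\Big(\frac1n-\omega_k\Big)\Gamma\Big(1-\frac kn\Big)(F'F)+\cO(n^{-2}).
\end{align*}
The last sum vanishes by \eqref{eq:quad}.
\end{proof}

\begin{theorem}\label{thm:main}
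For every $p\ge2$ there is a constant $K_p$ such that, for all $s>K_p$ and $w\ge K_p/s$,
\begin{equation}\label{eq:main}
2(s-K_p)(1+w)\le\cC_{s,p}(w)\le r_s(w)\le2s+2(s-1)w .
\end{equation}
The lower bound is achieved by block lower triangular methods whose diagonal blocks have size at most two.
\end{theorem}

\begin{proof}
The upper bounds are Theorem \ref{thm:sharp} and \eqref{eq:rootbounds}. For the lower bound, enlarge $n_0$ so that $2n_0\ge r_0$ and $C_1n_0^{-2}\le1$, and put
$$
s_1=s_0+2(p-1),\qquad C_2=2C_0C_1,\qquad K_p=2\max\{s_1,n_0,C_2\}.
$$
Let $n=s-s_1$. Then $n\ge s/2\ge n_0$ and $w\ge C_2/n$. Hence the number
$$
r=\frac{2n(1+w)}{1+C_2/n}
$$
satisfies $r\ge2n\ge r_0$, and also $r\ge2(n-C_2)(1+w)\ge2(s-K_p)(1+w)$.

Let $\Phi$ be the series from Lemma \ref{lem:base}, and set
$$
\theta=C_1n^{-2},\qquad\Phi^*=\cE_1-\frac{1-\theta}\theta\,(\Phi-\cE_1).
$$
Then $|\Phi^*-\cE_1|\le1$, so Proposition \ref{prop:corr} provides a method with series $\Phi^*$. Form the convex combination of the two methods with coefficients $1-\theta$ and $\theta$. Its series is $(1-\theta)\Phi+\theta\Phi^*=\cE_1$, so it has order at least $p$. By Lemma \ref{lem:ops}, it has at most $s$ stages and blocks of size at most two, and $r$ is admissible for it. Its weight is at most
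$$
\frac r{2n}-1+\theta C_0r=\frac r{2n}\Big(1+\frac{C_2}n\Big)-1=w ,
$$
as required.
\end{proof}

\begin{remark}
Two regimes of \eqref{eq:main} are of particular interest. For fixed $s>K_p$ and $w\to\infty$, the optimal coefficient at order $p$ grows linearly in the weight, just as in the second order family \eqref{eq:ket}. For $w=K_p/s$ and $s\to\infty$, there are methods of order $p$ with $\cC\ge2s-2K_p$ whose weight tends to zero. By Theorem \ref{thm:dirk}, the block size two cannot be lowered once the left side of \eqref{eq:main} exceeds $2s$.
\end{remark}

\begin{remark}
Some lower bound on $w$ is needed in Theorem \ref{thm:main}. If $W=0$, then by \eqref{eq:weight} no stage that influences the output involves $\tF$. The order barrier of \cite{Kr} then gives $\cC_{s,p}(0)=0$ for $p\ge7$. Our proof yields no explicit value of $K_p$, since Lemma \ref{lem:all} rests on a separation argument. It also leaves open the exact value of $\cC_{s,p}(w)$ for $p\ge3$ and $w>0$.
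\end{remark}

\end{document}
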